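\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\esp}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{hyp}[prop]{Assumption}
\newtheorem{hyps}[prop]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Optimal estimation of the inter-jumping density for PDMP's]
{Optimal uniform estimation of the conditional density of the inter-jumping times for piecewise-deterministic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We estimate the conditional density of the inter-jumping times of a piecewise-deterministic Markov process from one trajectory, observed up to its $n$-th jump. The flow and the transition kernel are unknown, forced jumps are allowed, and ergodicity is not required. Under the assumptions for which Aza\"{\i}s, Dufour and G\'egout-Petit obtained consistency in probability on compact sets, our estimator converges almost surely and uniformly on the whole domain of the density. In dimension $d$, for a $\beta$-H\"older jump rate and starting points in a compact set, it attains the uniform rate $(\log n/n)^{\beta/(2\beta+d)}$ without knowledge of $\beta$, although the density has $d+1$ arguments. We prove a matching lower bound for every smooth flow and every transition kernel. An example shows that the optimal rate may be slower near the boundary.
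\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how accurately the conditional density of the inter-jumping times of a piecewise-deterministic Markov process can be recovered, in the uniform norm, from a single long trajectory. We construct a data-driven estimator on a general metric space, and we show that its rate of convergence is optimal in every Euclidean dimension.

A piecewise-deterministic Markov process (PDMP), in the sense of Davis \cite{Dav}, follows a flow $\Phi$ between its jumps. A jump is either spontaneous, with a rate $\lambda$ depending on the current state, or forced by the arrival of the path at the boundary. A kernel $Q$ then selects the new state. Started from $x$, the process waits for a time whose density is
$$f(x,t)=\lambda(\Phi(x,t))\exp\Big(-\int_0^t\lambda(\Phi(x,s))\,\ud s\Big),$$
as long as $t$ is less than the exit time $t^\star(x)$ of the flow.

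The nonparametric estimation of $f$ was initiated by Aza\"{\i}s, Dufour and G\'egout-Petit \cite{ADG}. Their main result (Theorem 2.7 of the arXiv version) concerns a set $K\times[r_1,r_2]$, with $K$ compact and $0<r_1<r_2<\inf_K t^\star$. For each prescribed accuracy, it asserts the existence of partitions and bandwidths for which their estimator reaches this accuracy with high probability. It provides neither a rate nor a rule for choosing these parameters. On $\R^d$, Aza\"{\i}s and Muller-Gueudin \cite{AM} later proved the pointwise consistency and the asymptotic normality of a kernel estimator of $f$, under Lipschitz and ergodicity conditions. They smooth in $d+1$ variables, and for all their admissible bandwidths the error is of larger order than $n^{-1/(d+3)}$, where $n$ is the number of jumps. This is the best rate that we know of for general multidimensional PDMP's.

More is known in dimension one. Fujii \cite{Fuj} obtained a uniformly consistent estimator of $\lambda$, and Krell \cite{Kre} derived rates for deterministic transitions. Krell and Schmisser \cite{KS} built an adaptive estimator whose $L^2$ risk is minimax up to a factor $\log^2n$, under geometric ergodicity and without forced jumps. Aza\"{\i}s and Denis \cite{AD} review these methods and compare their asymptotic variances. Processes with discrete transitions are treated in \cite{AG}.

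We improve the theorem of \cite{ADG} and the rate of \cite{AM} in three ways. First, under weaker assumptions than those of \cite{ADG}, one explicit estimator converges almost surely, uniformly over all $x$ and all $0\leq t<t^\star(x)$ (Theorem \ref{th:cons} and Corollary \ref{cor:adg}). Second, for a $\beta$-H\"older jump rate in dimension $d$ and for $x$ in a compact set, its uniform error is of order $(\log n/n)^{\beta/(2\beta+d)}$. In the Lipschitz case, the exponent $1/(d+3)$ thus becomes $1/(d+2)$. This follows from a bound which holds on metric spaces and without ergodicity (Theorem \ref{th:rate}). Third, this rate is optimal, logarithm included, even for a statistician who knows $\Phi$ and $Q$ (Theorem \ref{th:minimax}). Our estimator uses neither of them.

The gain of one dimension comes from the following observation. By the Markov property, every point of the trajectory may be regarded as a starting point, whether or not it is a post-jump location. We therefore pool the waiting times seen from all instants. These times are strongly dependent. However, in a space-time cell of radius $h$, the pooled count has increments at most $2h$ and a compensator of order $nh^{d+1}$. Its relative fluctuations are then of order $(nh^d)^{-1/2}$. Two difficulties remain: the occupation measure may be very irregular, and the domain of $f$ is unknown, since it depends on $t^\star$. We handle both by combining cells of different sizes, with weights of total variation at most $2$.

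Several ingredients come from earlier work. Ratios of jump counts to occupation times are used by Nielsen and Linton \cite{NL} for marker-dependent hazards, and in \cite{HHL,HKL} for rates depending on one real variable in branching diffusions and in systems of neurons; see also \cite{BL} for multi-state models. Pooling over starting times is the principle of landmarking \cite{vH}. Bagkavos \textit{et al.} \cite{Bag} use the time homogeneity of a marker to accelerate the estimation of future hazards from independent individuals. Optimized weights which reproduce polynomials go back to \cite{SY}, and their stability is a classical topic in approximation theory \cite{Wen}. Our selection rule is a version of that of Goldenshluger and Lepski \cite{GL}. Data-driven martingale bounds for point processes appear in \cite{HRR}, and random rates without ergodicity in \cite{DG}. The lower bound uses a product prior on bumps, as in Korostelev's work on regression \cite{Kor}.

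Section \ref{sec:problem} contains the model, the assumptions, the estimator and the main results. In Section \ref{sec:prelim}, we establish two deviation inequalities and construct the weights. The main results are proved in Section \ref{sec:proofs}. Section \ref{sec:ex} gives examples, one of which exhibits a different optimal rate at the boundary. A testing lemma is proved in Appendix \ref{app}.

\section{Problem formulation}
\label{sec:problem}

We first describe the process and the observations. We then state our assumptions and our results.

\subsection{Definition of a PDMP}

The state space $E$ is an open subset of a separable metric space $(\mathcal{E},\rho)$. The characteristics of the process are measurable and satisfy the following conditions.
\begin{itemize}
\item The flow $\Phi$ is continuous in time, with $\Phi(x,0)=x$ and $\Phi(x,s+t)=\Phi(\Phi(x,s),t)$. Its exit time from $E$ is $t^\star(x)\in(0,+\infty]$, and we set
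$$D=\{(x,t):x\in E,\ 0\leq t<t^\star(x)\}.$$
\item The jump rate $\lambda$ is nonnegative. The hazard $g(x,t)=\lambda(\Phi(x,t))$ satisfies $\int_0^tg(x,s)\,\ud s<\infty$ on $D$. We write
$$G(x,t)=\exp\Big(-\int_0^tg(x,s)\,\ud s\Big),\qquad f=gG.$$
\item $Q$ is a Markov kernel from $\overline{E}$ to $E$.
\end{itemize}
Let $0=T_0<T_1<\cdots$ be the jump times of the process $(X_t)$, and let $Z_i=X_{T_i}$ and $S_{i+1}=T_{i+1}-T_i$. Given $\mathcal{F}_i=\sigma(Z_0,S_1,\dots,S_i,Z_i)$, the survival function of $S_{i+1}$ is $G(Z_i,t)\one_{\{t<t^\star(Z_i)\}}$. We assume that these times are almost surely finite. For $0\leq s<S_{i+1}$, we have $X_{T_i+s}=\Phi(Z_i,s)$, and $Z_{i+1}$ is then drawn from $Q(\Phi(Z_i,S_{i+1}),\cdot)$. The initial law is arbitrary. We denote by $R$ the transition kernel of the chain $(Z_i)$.

We observe the path and its jump times on $[0,T_n]$. In particular, we observe the indicators of spontaneous jumps
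$$\Delta_{i+1}=\one_{\{S_{i+1}<t^\star(Z_i)\}}=\one_{\{X_{T_{i+1}-}\in E\}}.$$
For $s+u<t^\star(y)$, the semigroup property gives $t^\star(\Phi(y,s))=t^\star(y)-s$ and
\begin{equation}\label{eq:shift}
g(\Phi(y,s),u)=g(y,s+u),\qquad G(y,s)\,G(\Phi(y,s),u)=G(y,s+u).
\end{equation}

\subsection{Assumptions}

Throughout the paper, we fix a totally bounded open set $A\subset E$ and a finite horizon $\tau>0$. For $K\subset A$, let
$$D_K=\{(x,t):x\in K,\ 0\leq t<t^\star(x)\wedge\tau\}.$$
The space $\mathcal{E}\times\R$ carries the distance $\rho(x,y)\vee|t-s|$, still denoted by $\rho$. Open balls of $\mathcal{E}$ and of $\mathcal{E}\times\R$ are written $B(\cdot,r)$. For $j\geq0$, we set $h_j=2^{-j}$ and we cover $A\times[0,\tau)$ by a minimal number of balls of radius $h_j$. Their traces on $A\times[0,\tau)$ are the \emph{cells} of level $j$, and form a finite family $\mathcal{W}_j$. The center and the radius of the ball defining a cell $W$ are denoted by $c_W$ and $h_W$.

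If $\mathcal{E}$ is a Euclidean space, we fix an integer $\ell\geq0$, and $\mathcal{P}$ is the space of polynomials in $(x,t)$ of degree at most $\ell$. Otherwise, $\ell=0$ and $\mathcal{P}$ is the space of constants. The local approximation error of the hazard is
$$b(z,r)=\inf_{P\in\mathcal{P}}\ \sup_{D_A\cap B(z,r)}|g-P|.$$
For some $\tau_0\geq1$, we also introduce the occupation kernel
$$O(y,C)=\frac{1}{\tau_0}\int_0^{\tau_0\wedge t^\star(y)}\one_C(\Phi(y,s))\,G(y,s)\,\ud s.$$

\begin{hyp}\label{hyp:trans}
\textbf{Assumption on the transitions.} There exist a Borel set $F\subset E$, an integer $\kappa\geq0$ and a measure $m$ on $E$ such that $R^\kappa O(\xi,\cdot)\geq m$ for all $\xi\in F$. We set
$$V_n=\#\{0\leq i<n-\kappa:Z_i\in F\}.$$
\end{hyp}

For instance, if $Q(y,\cdot)\geq\mu$ for all $y$, one may take $F=E$, $\kappa=1$ and $m=\mu O$, so that $V_n=n-1$. The next conditions are used for consistency only.

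\begin{hyps}\label{hyp:cons}
\textbf{Qualitative assumptions.}
\begin{enumerate}[a)]
\item $V_n/\log n\to\infty$ almost surely, and $m$ charges every non-empty open subset of $A$.
\item $t^\star$ is lower semicontinuous on $A$.
\item $g$ is uniformly continuous on $D_A$.
\end{enumerate}
\end{hyps}

For $0<r\leq1$ and $0<\eta\leq1/2$, we say that $D_K$ is \emph{$(r,\eta)$-thick} if every $z\in D_K$ lies at distance at most $r/2$ from a point $z'$ such that $B(z',\eta r)\subset D_A$. The rates are obtained under the following conditions on a set $K\subset A$.

\begin{hyps}\label{hyp:rate}
\textbf{Quantitative assumptions.} There exist $d\geq1$ and positive constants $\beta,c_0,\eta,M$ with the following properties.
\begin{enumerate}[a)]
\item $\log|\mathcal{W}_j|\leq M(j+1)$ for all $j$, and $m(B(x,h))\geq c_0h^d$ whenever $B(x,h)\subset A$ and $h\leq1$.
\item $D_K$ is $(r,\eta)$-thick for all $r\leq1$.
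\item $g\leq M$ on $D_A$, and $b(z,r)\leq Mr^\beta$ for all $z\in D_K$ and $r\leq1$.
\end{enumerate}
\end{hyps}

\subsection{Main results}
\label{sub:main}

The estimator depends only on the data, the cells and $\ell$. It is built from two finite random measures on $E\times\R_+$, the pooled occurrence and the pooled exposure:
\begin{align*}
N_n(W)&=\sum_{i=0}^{n-1}\Delta_{i+1}\int_0^{S_{i+1}}\one_W(X_{T_i+s},S_{i+1}-s)\,\ud s,\\
Y_n(W)&=\sum_{i=0}^{n-1}\int_0^{S_{i+1}}\int_0^{S_{i+1}-s}\one_W(X_{T_i+s},u)\,\ud u\,\ud s.
\end{align*}
For $W\in\mathcal{W}_j$, let $L_W=\log(2^{j+3}|\mathcal{W}_j|n^3)$ and $a_W=2h_WL_W$. If $Y_n(W)>0$, we define
$$\pi_W=\frac{Y_n(\cdot\cap W)}{Y_n(W)},\qquad \widehat{g}_W=\frac{N_n(W)}{Y_n(W)},\qquad s_W=\frac{4\sqrt{a_W(N_n(W)+a_W)}}{Y_n(W)}.$$
Otherwise, we set $s_W=\infty$. The probability measure $\pi_W$ is carried by $W\cap D_A$. We shall see that $\widehat g_W$ estimates the average $\pi_W(g)$ with an error at most $s_W$.

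Next, we combine these local rates. Let $J_n=\lfloor\log_2n\rfloor$, $z\in A\times[0,\tau)$ and $0\leq j\leq J_n$. Consider all the cells $W$ of level at most $J_n$ such that
\begin{equation}\label{eq:near}
Y_n(W)>0\qquad\text{and}\qquad\rho(z,c_W)+h_W\leq h_j.
\end{equation}
They are contained in $B(z,h_j)$. A family of real weights $(w_W)$ indexed by these cells is \emph{admissible} if
$$\sum_W|w_W|\leq2\qquad\text{and}\qquad\forall P\in\mathcal{P},\quad\sum_Ww_W\,\pi_W(P)=P(z).$$
Let $\sigma_j(z)$ be the minimum of $\sum_W|w_W|s_W$ over admissible weights, with $\min\emptyset=\infty$. This is a linear program. When $\sigma_j(z)<\infty$, we take the minimizer of least Euclidean norm and we set $\widehat{g}_{n,j}(z)=\sum_Ww_W\widehat{g}_W$.

Finally, we select the scale. With $j$ and $k$ ranging over the levels at which $\sigma_\cdot(z)$ is finite, let
$$\Gamma_j(z)=\max_{k\geq j}\Big(|\widehat{g}_{n,j}(z)-\widehat{g}_{n,k}(z)|-\sigma_j(z)-\sigma_k(z)\Big)_+,$$
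and let $\hat\jmath$ be the smallest minimizer of $\Gamma_j(z)+\sigma_j(z)$. We put $\widehat{g}_n(z)=(\widehat{g}_{n,\hat\jmath}(z))_+$, or $\widehat g_n(z)=0$ if there is no such level. Our estimator of the conditional density is
$$\widehat{f}_n(x,t)=\widehat{g}_n(x,t)\exp\Big(-\int_0^t\widehat{g}_n(x,s)\,\ud s\Big).$$
Note that $\widehat{f}_n(x,0)$ estimates $f(x,0)=\lambda(x)$, so that our results also cover the jump rate. The first one needs none of the above assumptions.

\begin{prop}\label{prop:oracle}
With probability at least $1-n^{-2}$,
$$\forall z\in D_A,\qquad|\widehat{g}_n(z)-g(z)|\leq\min_{0\leq j\leq J_n}\big(9\,b(z,h_j)+3\,\sigma_j(z)\big).$$
\end{prop}

\begin{proof}
See Subsection \ref{sub:oracle}.
\end{proof}

\begin{theo}\label{th:cons}
Under Assumptions \ref{hyp:trans} and \ref{hyp:cons}, $\sup_{D_A}|\widehat{f}_n-f|\to0$ almost surely.
\end{theo}

\begin{cor}\label{cor:adg}
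Under the assumptions of \cite{ADG}, one may take $A=E$ and $\tau=\sup_Et^\star$, and then
$$\sup_{x\in E}\ \sup_{0\leq t<t^\star(x)}\big|\widehat{f}_n(x,t)-f(x,t)\big|\longrightarrow0\quad\text{almost surely.}$$
\end{cor}

\begin{proof}
Both statements are proved in Subsection \ref{sub:cons}, where we recall the relevant assumptions of \cite{ADG}.
\end{proof}

In the following bound, the number of visits $V_n$ plays the role of the sample size. It need not grow linearly in $n$.

\begin{theo}\label{th:rate}
Under Assumptions \ref{hyp:trans} and \ref{hyp:rate}, there exist $C$ and $n_0$, depending only on $d,\beta,c_0,\eta,M,\kappa,\tau$ and $\mathcal{P}$, with the following property. For $n\geq n_0$, with probability at least $1-(\kappa+2)n^{-2}$,
$$V_n\geq C\log n\quad\Longrightarrow\quad\sup_{D_K}|\widehat{f}_n-f|\leq C\Big(\frac{\log n}{V_n}\Big)^{\frac{\beta}{2\beta+d}}.$$
\end{theo}

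\begin{proof}
See Subsection \ref{sub:rate}.
\end{proof}

We now turn to $\mathcal{E}=\R^d$. Let $\Sigma(\beta,M_0)$ be the class of functions $\lambda$ on $\R^d$ with $\inf\lambda>0$, whose derivatives of orders $0$ to $\lceil\beta\rceil-1$ are bounded by $M_0$, those of order $\lceil\beta\rceil-1$ being H\"older continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $M_0$. We write $\prob_\lambda$ for the law of the process with jump rate $\lambda$, the other characteristics being fixed. Our main result is the following.

\begin{theo}\label{th:minimax}
Let $\beta,M_0>0$ and $\psi_n=(\log n/n)^{\beta/(2\beta+d)}$. Assume that $\Phi$ is the flow of a bounded vector field on $\R^d$, with bounded continuous derivatives up to order $\lceil\beta\rceil$.
\begin{enumerate}[a)]
\item Let $K\subset A$ be compact and $\beta\leq\ell+1$. Assume that $t^\star\wedge\tau$ is Lipschitz on $A$. Assume also that $Q(y,\cdot)\geq q_0\Leb(\cdot\cap U)$ for all $y$, where $q_0>0$ and $U$ is an open set with $\overline{A}\subset U\subset E$. Then, for some $C$ and all large $n$,
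$$\sup_{\lambda\in\Sigma(\beta,M_0)}\prob_\lambda\Big(\sup_{D_K}|\widehat{f}_n-f|>C\psi_n\Big)\leq\frac{3}{n^2}.$$
\item Let $Q$ be arbitrary. Let $K_0$ be a ball and $t_0\geq0$ a time such that $K_0\times\{t_0\}\subset D$. Then, for some $c>0$ and all large $n$,
$$\inf_{\widetilde{f}_n}\ \sup_{\lambda\in\Sigma(\beta,M_0)}\prob_\lambda\Big(\sup_{x\in K_0}|\widetilde{f}_n(x,t_0)-f(x,t_0)|\geq c\psi_n\Big)\geq\frac12.$$
The infimum is over all estimators based on the path up to $T_n$, including those which use $\Phi$, $Q$, $\beta$ and $M_0$.
\end{enumerate}
In the setting of a), $\psi_n$ is therefore the minimax rate on $D_K$ as soon as $K$ has non-empty interior.
\end{theo}

\begin{proof}
The two parts are proved in Subsections \ref{sub:rate} and \ref{sub:lower}.
\end{proof}

\begin{rem}\label{rem:window}
The condition on $t^\star$ is no restriction on the sets $K\times[r_1,r_2]$ of \cite{ADG}. Indeed, choose $r_2<\tau<\inf_Kt^\star$. The exit time of a jointly continuous flow from an open set is lower semicontinuous, so $t^\star\wedge\tau$ is constant on a small neighborhood $A$ of $K$. The condition only matters if one wants the rate up to the time of the forced jump.
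\end{rem}

\section{Preliminary discussion}
\label{sec:prelim}

\subsection{Deviation of the local rates}

We first show that $s_W$ bounds the stochastic error in all cells at once.

\begin{lem}\label{lem:dev}
There is an event $\Omega_n$ of probability at least $1-n^{-2}$ on which every cell $W$ with $Y_n(W)>0$ satisfies
$$|\widehat{g}_W-\pi_W(g)|\leq s_W\qquad\text{and}\qquad N_n(W)\leq2\int_Wg\,\ud Y_n+a_W.$$
\end{lem}

\begin{proof}
Fix $W$, and write $h=h_W$ and $L=L_W\geq1$. Define
$$H(y,u)=\frac{1}{2h}\int_0^u\one_W(\Phi(y,s),u-s)\,\ud s.$$
The integrand vanishes unless $u-s$ belongs to a fixed interval of length $2h$. Hence $0\leq H\leq1$. By \eqref{eq:shift} and Fubini's theorem,
\begin{align*}
\Xi&:=\frac{N_n(W)}{2h}=\sum_{i=0}^{n-1}\Delta_{i+1}H(Z_i,S_{i+1}),\\
\Lambda&:=\frac{1}{2h}\int_Wg\,\ud Y_n=\sum_{i=0}^{n-1}\int_0^{S_{i+1}}H(Z_i,u)g(Z_i,u)\,\ud u.
\end{align*}
Let $\theta\in\R$ and $g_\theta=e^{\theta H}g$. Given $\mathcal{F}_i$, with $Z_i=y$, the conditional expectation of
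$$\exp\Big(\theta\Delta_{i+1}H(y,S_{i+1})-\int_0^{S_{i+1}}(g_\theta-g)(y,u)\,\ud u\Big)$$
is at most
$$\int_0^{t^\star(y)}g_\theta(y,t)\,e^{-\int_0^tg_\theta(y,u)\ud u}\,\ud t+e^{-\int_0^{t^\star(y)}g_\theta(y,u)\ud u}=1,$$
where the second term accounts for a possible forced jump. By convexity, $e^{\theta H}-1\leq(e^\theta-1)H$. Successive conditioning thus gives
$$\esp\exp\big(\theta\Xi-(e^\theta-1)\Lambda\big)\leq1.$$

We apply Markov's inequality with $\theta=\pm1/k$, for $k=1,\dots,2n$. Recall that $e^x-1\leq x+x^2$ and $e^{-x}-1\leq-x+x^2/2$ on $[0,1]$. Outside an event of probability at most $4ne^{-L}$, we obtain for all these $k$
$$\Xi-\Lambda\leq\frac{\Lambda}{k}+kL,\qquad\Lambda-\Xi\leq\frac{\Lambda}{2k}+kL.$$
For $k=1$, this reads $\Xi\leq2\Lambda+L$ and $\Lambda\leq2(\Xi+L)$. Consequently, $|\Xi-\Lambda|\leq2(\Xi+L)/k+kL$ for all $k\leq2n$. Since $\Xi\leq n$, the integer $k=\lceil\sqrt{2(\Xi+L)/L}\,\rceil$ is at most $2n$, and it yields
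$$|\Xi-\Lambda|\leq2\sqrt{2L(\Xi+L)}+L\leq4\sqrt{L(\Xi+L)}.$$
Multiplying by $2h$ gives both inequalities for $W$. Finally, the sum of $4ne^{-L_W}$ over all cells equals $n^{-2}\sum_{j\geq0}2^{-j-1}=n^{-2}$.
\end{proof}

\subsection{Growth of the exposure}

The next lemma takes the place of an ergodic theorem. A cell $W$ is called \emph{inner} if $B(c_W,h_W)\subset D_A$. It is then the product of a ball $B_W\subset A$ of radius $h_W$ and of an interval of length $2h_W$.

\begin{lem}\label{lem:expo}
Suppose that Assumption \ref{hyp:trans} holds and that $g\leq M$ on $D_A$. For an inner cell $W$, let
$$e_W=2^{-\kappa-2}e^{-M\tau}\,\frac{V_n\,m(B_W)}{L_W}.$$
There is an event $\Omega_n'\subset\Omega_n$ of probability at least $1-(\kappa+2)n^{-2}$ on which every inner cell with $e_W\geq2$ satisfies $s_W\leq6\sqrt{(M+1)/e_W}$.
\end{lem}

\begin{proof}
Fix an inner cell $W$, and write $h=h_W$ and $L=L_W$. Consider finitely many variables $\zeta_i\in[0,1]$, where $\zeta_i$ is $\mathcal{F}_{i+1}$-measurable. Since $e^{-x}\leq1-x/2$ on $[0,1]$, the exponential of $\sum_i(\frac12\esp[\zeta_i|\mathcal{F}_i]-\zeta_i)$ has mean at most one. Hence, with probability at least $1-e^{-L}$,
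\begin{equation}\label{eq:half}
\sum_i\zeta_i\geq\frac12\sum_i\esp[\zeta_i|\mathcal{F}_i]-L.
\end{equation}
We first use this inequality for the variables
$$\zeta_i=\frac{1}{2h\tau_0}\int_0^{\tau_0\wedge S_{i+1}}\int_0^{S_{i+1}-s}\one_W(\Phi(Z_i,s),u)\,\ud u\,\ud s,\qquad0\leq i<n,$$
whose sum is at most $Y_n(W)/(2h)$. Let $s<t^\star(y)$ and $(\Phi(y,s),u)\in W$. Since $W\subset D_A$, we have $s+u<t^\star(y)$, and \eqref{eq:shift} gives
$$\prob(S_{i+1}>s+u\,|\,Z_i=y)=G(y,s)G(\Phi(y,s),u)\geq e^{-M\tau}G(y,s).$$
Thus $\esp[\zeta_i|\mathcal{F}_i]\geq\chi(Z_i)$, where $\chi=e^{-M\tau}O(\cdot,B_W)$ takes its values in $[0,1]$.

For $k=0,\dots,\kappa-1$, we then use \eqref{eq:half} for the variables $R^k\chi(Z_{i+1})$, which gives
$$\sum_{0\leq i<n-k}R^k\chi(Z_i)\geq\frac12\sum_{0\leq i<n-k-1}R^{k+1}\chi(Z_i)-L.$$
We chain these $\kappa+1$ inequalities and use $R^\kappa\chi\geq e^{-M\tau}m(B_W)$ on $F$. With probability at least $1-(\kappa+1)e^{-L}$,
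$$\frac{Y_n(W)}{2h}\geq2^{-\kappa-1}e^{-M\tau}V_n\,m(B_W)-2L,$$
that is, $Y_n(W)/a_W\geq2e_W-2$.

Let $\Omega_n'$ be the part of $\Omega_n$ on which this holds for all inner cells. It has the stated probability because $\sum_We^{-L_W}\leq n^{-2}$. On this event, if $e_W\geq2$, the ratio $\alpha=a_W/Y_n(W)$ is at most $1/e_W$. The second inequality of Lemma \ref{lem:dev} gives $N_n(W)+a_W\leq2MY_n(W)+2a_W$. Therefore $s_W\leq4\sqrt{2\alpha(M+\alpha)}\leq6\sqrt{(M+1)/e_W}$.
\end{proof}

\subsection{Existence of admissible weights}

This part is deterministic. The idea is to give weight one to a cell very close to $z$, and to correct the small resulting error with a few other cells. This is why the bound $2$ on the weights does not depend on the shape of the domain.

\begin{lem}\label{lem:poly}
Let $\mathcal{E}$ be Euclidean, $q=\dim\mathcal{P}$ and $0<\eta\leq1/2$. There exists $\gamma\in(0,\eta]$, depending only on $\eta$ and $\mathcal{P}$, with the following property. If $\rho(z_0,z')\leq r/2$, there are points $z_1,\dots,z_q\in B(z',\eta r/2)$ such that, for any probability measures $\pi_k$ carried by $B(z_k,\gamma r)$, $0\leq k\leq q$, some weights satisfy
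$$\sum_{k=0}^q|w_k|\leq2\qquad\text{and}\qquad\forall P\in\mathcal{P},\quad\sum_{k=0}^qw_k\pi_k(P)=P(z_0).$$
\end{lem}

\begin{proof}
Since $\mathcal{P}$ is invariant under translations and dilations, we may assume that $z'=0$ and $r=1$. The evaluations at the points of $B(0,\eta/2)$ span the dual of $\mathcal{P}$. We may thus fix $z_1,\dots,z_q$ in this ball and a basis $P_1,\dots,P_q$ of $\mathcal{P}$ such that $P_l(z_k)=\one_{\{k=l\}}$. Let $C_0\geq1$ be a common Lipschitz constant of the $P_l$ on $B(0,1)$, and let $\gamma=\eta\wedge(2qC_0)^{-1}$. All the $\pi_k$ are carried by $B(0,1)$.

The matrix $\Pi=(\pi_k(P_l))_{1\leq l,k\leq q}$ differs from the identity by at most $1/(2q)$ in each entry. It is therefore invertible, and its inverse has norm at most $2$ for the norm $\|\cdot\|_1$ on $\R^q$. The vector $y=(P_l(z_0)-\pi_0(P_l))_l$ satisfies $\|y\|_1\leq1/2$. It remains to take $w_0=1$ and $(w_1,\dots,w_q)=\Pi^{-1}y$.
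\end{proof}

\begin{lem}\label{lem:weights}
Suppose that $D_K$ is $(r,\eta(r))$-thick for each $r\leq1$. For each $j$, there exists $j'\geq j$ such that, whenever $j'\leq J_n$,
$$\sup_{z\in D_K}\sigma_j(z)\leq2\max\{s_W:W\text{ is an inner cell of level }j'\}.$$
If $\eta(r)$ is a constant $\eta$, then $j'-j$ depends only on $\eta$ and $\mathcal{P}$.
\end{lem}

\begin{proof}
Let $r=h_j$. If $\ell\geq1$, let $\gamma$ be given by Lemma \ref{lem:poly} for $\eta(r)$. If $\ell=0$, let $\gamma=\eta(r)$. We take for $j'$ the smallest integer such that $2h_{j'}\leq\eta(\gamma r)\gamma r$. In particular, $2h_{j'}\leq\gamma r/2$. We may assume that all inner cells of level $j'$ have positive exposure, since otherwise the bound is infinite.

Let $z\in D_K$. By thickness at scale $\gamma r$, there is a point $z''$ with $\rho(z,z'')\leq\gamma r/2$ and $B(z'',2h_{j'})\subset D_A$. A cell $W_0$ of level $j'$ containing $z''$ is inner, lies in $B(z,\gamma r)$ and satisfies \eqref{eq:near}. If $\ell=0$, the unit weight on $W_0$ is admissible, and the proof is complete.

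If $\ell\geq1$, thickness at scale $r$ provides a point $z'$. Lemma \ref{lem:poly}, with $z_0=z$, then provides $z_1,\dots,z_q$. Let $W_k$ be a cell of level $j'$ containing $z_k$. Its ball lies in
$$B(z_k,\gamma r/2)\subset B(z',\eta(r)r)\subset D_A,$$
so $W_k$ is inner. It satisfies \eqref{eq:near}, since $\rho(z,c_{W_k})+h_{j'}\leq r/2+r/4+2h_{j'}\leq r$. We apply Lemma \ref{lem:poly} to the measures $\pi_{W_k}$, adding up the weights of cells which coincide. The resulting weights are admissible and give the bound.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

For the upper bounds, it is enough to control the error on the hazard. Indeed, suppose that $g\leq M$ on $D_A$. Since $\widehat{g}_n\geq0$ and $e^{-x}$ is $1$-Lipschitz on $\R_+$, we have on $D_A$
$$|\widehat f_n-f|(x,t)\leq|\widehat g_n-g|(x,t)+M\int_0^t|\widehat g_n-g|(x,s)\,\ud s.$$
Hence, for any $K\subset A$,
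\begin{equation}\label{eq:gtof}
\sup_{D_K}|\widehat{f}_n-f|\leq(1+M\tau)\sup_{D_K}|\widehat{g}_n-g|.
\end{equation}

\subsection{Selection of the scale}
\label{sub:oracle}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
We work on $\Omega_n$, fix $z\in D_A$, and omit it from the notation when possible. If $\sigma_k<\infty$ and $w$ denotes the optimal weights at level $k$, then for any $P\in\mathcal{P}$,
$$\widehat{g}_{n,k}-g(z)=\sum_Ww_W\big(\widehat{g}_W-\pi_W(g)\big)+\sum_Ww_W\,\pi_W(g-P)+(P-g)(z).$$
Lemma \ref{lem:dev} therefore gives $|\widehat{g}_{n,k}-g(z)|\leq\sigma_k+3b(z,h_k)$.

Fix $j$ with $\sigma_j<\infty$, and let $b=b(z,h_j)$. For $k\geq j$, we have $|\widehat{g}_{n,k}-g(z)|\leq\sigma_k+3b$. Hence $\Gamma_j\leq6b$, and
$$\Gamma_{\hat\jmath}+\sigma_{\hat\jmath}\leq6b+\sigma_j.$$
If $\hat\jmath\geq j$, then $|\widehat{g}_{n,\hat\jmath}-g(z)|\leq\sigma_{\hat\jmath}+3b\leq9b+\sigma_j$. If $\hat\jmath<j$, then
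$$|\widehat{g}_{n,\hat\jmath}-g(z)|\leq(\Gamma_{\hat\jmath}+\sigma_{\hat\jmath}+\sigma_j)+|\widehat{g}_{n,j}-g(z)|\leq9b+3\sigma_j.$$
Taking the positive part does not increase the error, since $g\geq0$.
\end{proof}

\subsection{Uniform consistency}
\label{sub:cons}

\begin{proof}[Proof of Theorem \ref{th:cons}]
The function $g$ is uniformly continuous on the totally bounded set $D_A$, so it is bounded there by some $M$. Since $A$ is open and $t^\star$ is lower semicontinuous, every $(x,t)\in D_A$ with $t>0$ is an interior point of $D_A$. These points are dense in $D_A$. For each $r$, finitely many of them thus form an $r/2$-net of $D_A$. It follows that $D_A$ is $(r,\eta(r))$-thick for some $\eta(r)>0$.

By the Borel--Cantelli lemma, $\Omega_n'$ almost surely occurs for all large $n$. Fix $j$, and let $j'$ be given by Lemma \ref{lem:weights}. Each of the finitely many inner cells of level $j'$ satisfies $m(B_W)>0$ and $L_W=O(\log n)$. Hence $e_W\to\infty$ almost surely, and $s_W\to0$ by Lemma \ref{lem:expo}. Thus $\sup_{D_A}\sigma_j\to0$, and the bound of Proposition \ref{prop:oracle}, which holds on $\Omega_n$, gives
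$$\limsup_{n\to\infty}\ \sup_{D_A}|\widehat{g}_n-g|\leq9\sup_{z\in D_A}b(z,h_j)\quad\text{almost surely.}$$
The right-hand side tends to $0$ as $j\to\infty$, because $g$ is uniformly continuous and $\mathcal{P}$ contains the constants. We conclude with \eqref{eq:gtof}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adg}]
In \cite{ADG}, the functions $g$, $G$ and $f$ are defined on all of $E\times\R_+$. Assumptions 2.1 and 2.2 of the arXiv version include the following conditions.
\begin{enumerate}[(i)]
\item $Q(\Phi(x,t),\ud y)=\widetilde{Q}(x,t,y)\mu(\ud y)$, where $\widetilde{Q}\geq q_0>0$ and $\mu$ charges every non-empty open subset of $E$.
\item For each $\varepsilon>0$, a finite union of sets of diameter less than $\varepsilon$ carries all the measures $Q(\Phi(x,t),\cdot)$.
\item $t^\star$ is bounded, and $g(x,t)\leq M_1(t)$ for a locally integrable function $M_1$.
\item $f$ is positive, continuous in $t$, and Lipschitz in $x$ uniformly in $t$.
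\item $G(x,t^\star(x))\widetilde{Q}(x,t^\star(x),y)$ is Lipschitz in $(x,y)$.
\end{enumerate}
By (i), the unions in (ii) are dense in $E$, so $E$ is totally bounded. We take $A=E$ and $\tau=\sup t^\star$, so that $D_A=D$. By (i) again, $R(\xi,\cdot)\geq q_0\mu$ for all $\xi$. Assumption \ref{hyp:trans} thus holds with $V_n=n-1$ and $m=q_0\mu O$. A path started in an open set stays in it for a positive time, so $m$ charges every non-empty open set.

By (iv) and total boundedness, $f$ is uniformly continuous and bounded on $E\times[0,\tau]$. So is $G(x,t)=1-\int_0^tf(x,s)\,\ud s$, which is bounded away from zero by (iii). Hence $g=f/G$ is uniformly continuous.

It remains to study $t^\star$. Since $\mu(E)\leq1/q_0$, integrating (v) in $y$ shows that $x\mapsto G(x,t^\star(x))$ is continuous. If $x_k\to x$ in $E$ and $t^\star(x_k)\to t$, we obtain $G(x,t)=G(x,t^\star(x))$. As $G(x,\cdot)$ is strictly decreasing, $t=t^\star(x)$. The bounded function $t^\star$ is thus continuous, and Theorem \ref{th:cons} applies.
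\end{proof}

\subsection{Rates of convergence}
\label{sub:rate}

\begin{proof}[Proof of Theorem \ref{th:rate}]
The constants below depend only on the quantities listed in the statement. We work on $\Omega_n'$. Its inequalities hold for all cells, so we are free to choose a random level. Suppose that $V_n\geq C\log n$, and set
$$\varepsilon=(\log n/V_n)^{1/(2\beta+d)}.$$
By taking $C$ large, we make $\varepsilon$ smaller than any given constant. Choose $j$ such that $\varepsilon/2<h_j\leq\varepsilon$, and let $j'$ be given by Lemma \ref{lem:weights}. Then $h_{j'}\geq c_1\varepsilon$. Since $V_n\leq n$ and $d\geq1$, we have $\varepsilon\geq n^{-1/(2\beta+1)}$ for $n\geq3$. Hence $j'\leq J_n$ for $n\geq n_0$.

By Assumption \ref{hyp:rate} a), every inner cell of level $j'$ satisfies $L_W\leq C_1\log n$ and
$$e_W\geq c_2\frac{V_n\varepsilon^d}{\log n}=c_2\varepsilon^{-2\beta}\geq2.$$
Lemmas \ref{lem:expo} and \ref{lem:weights} give $\sup_{D_K}\sigma_j\leq C_2\varepsilon^\beta$. Moreover, $b(z,h_j)\leq M\varepsilon^\beta$ on $D_K$. The result follows from Proposition \ref{prop:oracle} and \eqref{eq:gtof}.
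\end{proof}

We now check the geometric assumptions in the Euclidean case.

\begin{lem}\label{lem:eucl}
Let $\Phi$ be the flow of a bounded Lipschitz vector field $v$ on $\R^d$. Let $K\subset A$ be compact and $U$ be open, with $\overline{A}\subset U\subset E$. Suppose that $t^\star\wedge\tau$ is Lipschitz on $A$, that $\lambda\leq M_0$ on $U$, and that $R(\xi,\cdot)\geq q_0\Leb(\cdot\cap U)$ for all $\xi\in F$. Then Assumption \ref{hyp:trans} holds with $\kappa=1$, and Assumptions \ref{hyp:rate} a) and b) hold with the exponent $d$. The constants depend on $\lambda$ only through $M_0$.
\end{lem}

\begin{proof}
We take $\tau_0=1$ and $m=q_0\int_UO(y,\cdot)\,\ud y$. The bound on $|\mathcal{W}_j|$ holds because $A$ is bounded. Choose $0<s_0\leq1$ such that $s_0\|v\|_\infty<\operatorname{dist}(A,U^c)$. Let $B(x,h)\subset A$ and $0\leq s\leq s_0$. By Gronwall's lemma, every $y\in B(\Phi(x,-s),he^{-\operatorname{Lip}(v)})$ satisfies $\Phi(y,s)\in B(x,h)$. The orbit from $y$ to $\Phi(y,s)$ stays in $U$, so $s<t^\star(y)$ and $G(y,s)\geq e^{-M_0}$. Integrating in $y$ and in $s$ gives $m(B(x,h))\geq c_0h^d$.

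Let $\vartheta=t^\star\wedge\tau$, with Lipschitz constant $C_\vartheta$ on $A$. Let $r_0>0$ be the smallest of $1$, $\min_K\vartheta$ and $\operatorname{dist}(K,A^c)$. For $(x,t)\in D_K$ and $r\leq r_0$, let $t'$ be the point of $[r/2,\vartheta(x)-r/2]$ closest to $t$. Then $|t-t'|\leq r/2$, and $B((x,t'),\eta_0r)\subset D_A$ for $\eta_0=1/(2+2C_\vartheta)$. For $r_0<r\leq1$, we use the ball found for $r_0$. Thus b) holds with $\eta=\eta_0r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax} a)]
Lemma \ref{lem:eucl} applies with $F=E$, so $V_n=n-1$. The derivatives of $\Phi$ of orders $1$ to $\lceil\beta\rceil$ are bounded on $\R^d\times[0,\tau]$. By the chain rule, the $\beta$-H\"older norm of $g=\lambda\circ\Phi$ on this set is bounded uniformly over $\lambda\in\Sigma(\beta,M_0)$. The Taylor polynomial of $g$ of degree $\lceil\beta\rceil-1\leq\ell$ then gives Assumption \ref{hyp:rate} c), with a uniform constant. Theorem \ref{th:rate} concludes the proof.
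\end{proof}

\begin{rem}\label{rem:compare}
Suppose that $\Phi$ is generated by a bounded Lipschitz vector field on $\R^d$. The almost sure rate $(\log n/n)^{1/(d+2)}$ then holds in the settings of both \cite{ADG} and \cite{AM}.

In \cite{ADG}, with $\mu=\Leb$, the rate $\lambda=f(\cdot,0)$ is Lipschitz on $E$, so $g$ is Lipschitz on $D$. Remark \ref{rem:window}, Lemma \ref{lem:eucl} and Theorem \ref{th:rate} give the claim on $K\times[0,r_2]$.

In \cite{AM}, the chain $(Z_i)$ converges in total variation from every starting point, to a law with density $\nu_\infty$. The kernel $R$ has a density $R(\xi,y)$ which is Lipschitz in $y$, uniformly in $\xi$. The functions $f$ and $G$ are Lipschitz, $t^\star$ is continuous, and the point of interest satisfies $\nu_\infty(x)f(x,t)>0$. Take $F=\{\xi:R(\xi,x)\geq\nu_\infty(x)/2\}$. This set has positive invariant measure, so $V_n/n$ has a positive limit. Lemma \ref{lem:eucl} applies to small balls $K\subset A\subset U$ centered at $x$, with $\tau$ slightly larger than $t$, and $g=f/G$ is Lipschitz on $D_A$. The claim follows in a neighborhood of $(x,t)$.
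\end{rem}

\begin{rem}
When the flow is known, the path is determined by the embedded chain. If the flow is unknown and only the $(Z_i,S_i,\Delta_i)$ are recorded, one may replace $\ud s$ by the Dirac mass at $0$ in $N_n$ and $Y_n$, set $a_W=L_W$, and replace $O$ by the identity kernel. Lemma \ref{lem:dev} then holds with $H=\one_W$, and Lemma \ref{lem:expo} holds with $h_We_W$ in place of $e_W$. Thus Theorem \ref{th:cons} and Corollary \ref{cor:adg} remain true, while Theorem \ref{th:rate} holds with $d+1$ in place of $d$ in the bound.
\end{rem}

\subsection{Optimality}
\label{sub:lower}

Since $Q$ is arbitrary, the time spent by the process in a given region may depend strongly on $\lambda$. The next lemma only requires a bound on the total time spent in all the perturbed regions.

\begin{lem}\label{lem:test}
Fix $\Phi$, $Q$ and the initial law. Let $0<\delta\leq\lambda_0$ be constants, and let $\varphi_1,\dots,\varphi_p$ be measurable functions with values in $[0,\delta]$ and disjoint supports. For $\omega\in\{0,1\}^p$, let $\lambda_\omega=\lambda_0+\sum_k\omega_k\varphi_k$. Suppose that, under each $\lambda_\omega$, the expected time spent in the union of the supports before $T_n$ is at most $\Theta$, and that
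\begin{equation}\label{eq:test}
\frac{\delta^2\Theta}{\lambda_0p}\leq\frac{\log p}{10}.
\end{equation}
If $p$ exceeds a universal constant, every estimator $\widehat\omega$ based on the path up to $T_n$ satisfies $\max_\omega\prob_{\lambda_\omega}(\widehat\omega\neq\omega)\geq1/2$.
\end{lem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax} b)]
Let $h=(\log n/n)^{1/(2\beta+d)}$. The map $\Phi(\cdot,t_0)$ is a homeomorphism of $\R^d$, so $\Phi(K_0,t_0)$ contains a ball. For large $n$, it therefore contains $p\geq c_1h^{-d}$ disjoint balls $B(y_k,h)$, where $y_k=\Phi(x_k,t_0)$ and $x_k\in K_0$.

Fix a smooth function $\varphi$ supported in $B(0,1/2)$, with $0\leq\varphi\leq\varphi(0)=1$. We set
$$\lambda_0=\frac{M_0}{2}\wedge\frac{1}{4(1+t_0)},\qquad\delta=c_2h^\beta,\qquad\varphi_k=\delta\,\varphi\Big(\frac{\cdot-y_k}{h}\Big).$$
The derivatives of order $i$ of $\sum_k\omega_k\varphi_k$ are bounded by a constant times $c_2h^{\beta-i}$. Hence, for $c_2$ small enough, $\delta\leq\lambda_0$ and every $\lambda_\omega$ belongs to $\Sigma(\beta,M_0)$. Since $\lambda_\omega\geq\lambda_0$, the mean of $T_n$ is at most $\Theta=n/\lambda_0$. The left-hand side of \eqref{eq:test} is then at most $c_2^2\log n/(c_1\lambda_0^2)$, whereas $\log p$ is bounded below by a positive multiple of $\log n$. Decreasing $c_2$ if necessary, we obtain \eqref{eq:test} for all large $n$.

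Let $f_\omega$ be the density associated with $\lambda_\omega$. If $\omega_k\neq\omega_k'$, then
$$\big|\log f_\omega(x_k,t_0)-\log f_{\omega'}(x_k,t_0)\big|\geq\log\Big(1+\frac{\delta}{\lambda_0}\Big)-\delta t_0\geq\frac{\delta}{2\lambda_0}-\frac{\delta}{4\lambda_0}=\frac{\delta}{4\lambda_0}.$$
Both densities are at least $\lambda_0e^{-2\lambda_0t_0}\geq\lambda_0/2$ at this point, so they differ by at least $\delta/8$. An estimator whose error is less than $\delta/16$ at all the points $(x_k,t_0)$ therefore identifies $\omega$. Lemma \ref{lem:test} gives the result with $c=c_2/16$.
\end{proof}

\section{Examples}
\label{sec:ex}

We first return to the model of bacterial motion simulated in \cite[Section 5]{ADG}. The state $(x,\theta)$ consists of a position in the open unit disk and an angle in $(0,2\pi)$, so $d=3$. The position moves with velocity $u_\theta=(\cos\theta,\sin\theta)$, the jump rate is $5+|x|$, and $Q$ has a density which is bounded below. The exit time
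$$t^\star(x,\theta)=-\langle x,u_\theta\rangle+\sqrt{\langle x,u_\theta\rangle^2+1-|x|^2}$$
is smooth on $E$ and less than $2$. Theorem \ref{th:minimax} a) applies with $\beta=1$, $\tau=2$ and $U=E$. For any compact set $K\subset E$, the error is almost surely $O((\log n/n)^{1/5})$, uniformly over $K$ and over all times before the forced jump. In this dimension, the pointwise rates of \cite{AM} are slower than $n^{-1/6}$.

Our assumptions also allow singular transitions. Consider the flow $\Phi(x,t)=x+t$ on $(0,\infty)$, as in the TCP model, with an arbitrary kernel $Q$. Let $\lambda$ be $\beta$-H\"older on bounded intervals, with $\beta\leq\ell+1$. Take $F=(0,a]$, $A=(a,a')$, $\kappa=0$ and $\tau_0=1\vee a'$. For $\xi\in F$, the measure $O(\xi,\cdot)$ dominates a fixed multiple of the Lebesgue measure on $A$. Theorem \ref{th:rate} gives the uniform rate $(\log n/V_n)^{\beta/(2\beta+1)}$ on $A\times[0,\tau)$, where $V_n$ is the number of post-jump locations in $(0,a]$. No mixing condition is needed, and the process may never jump into $A$.

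The last example shows that the compact set $K$ of Theorem \ref{th:minimax} a) cannot in general be replaced by $E$. Near the part of the boundary where the flow enters $E$, the process is only seen just after a jump, and the gain of one dimension is lost.

\begin{prop}
Let $d\geq2$, $E=(0,1)^d$ and $\Phi(x,t)=(x_1+t,x_2,\dots,x_d)$. Let $Q(y,\cdot)$ be uniform on $E$, and $\beta\leq\ell+1$. In the sense of Theorem \ref{th:minimax}, the minimax rate over $\Sigma(\beta,M_0)$ for the uniform norm on the whole of $D$ is $(\log n/n)^{\beta/(2\beta+d+1)}$. It is attained by $\widehat{f}_n$, with $A=E$ and $\tau=1$.
\end{prop}

\begin{proof}
We take $K=F=E$, $\kappa=\tau_0=1$ and $m=\int_EO(y,\cdot)\,\ud y$. If $B(x,h)\subset E$, an orbit started in $B(x,h/2)$ stays in $B(x,h)$ for a time $h/2$. Hence $m(B(x,h))\geq c_0h^{d+1}$. The set $D$ is convex, has diameter at most $\sqrt{d}$, and contains a ball. The images of this ball under the homotheties with center $z\in D$ and ratio $r/(2\sqrt{d})$ show that Assumption \ref{hyp:rate} b) holds. Condition c) follows from Taylor's formula. Theorem \ref{th:rate}, with the exponent $d+1$, gives the upper bound.

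For the lower bound, we use the construction of Subsection \ref{sub:lower} with $t_0=0$ and $h=(\log n/n)^{1/(2\beta+d+1)}$. This time, we place $p\geq c_1h^{1-d}$ disjoint balls $B(y_k,h)\subset E$ with centers on the hyperplane $\{x_1=h\}$. Between two jumps, the path meets $\{x_1<2h\}$ only if it starts there, and it then stays there for a time at most $2h$. We may thus take $\Theta=2h+4nh^2$, which is at most $6nh^2$ for large $n$. The left-hand side of \eqref{eq:test} is bounded by a constant times $c_2^2nh^{2\beta+d+1}=c_2^2\log n$. Since $d\geq2$, $\log p$ is again bounded below by a positive multiple of $\log n$, and \eqref{eq:test} holds for $c_2$ small. Finally, $f_\omega(y_k,0)=\lambda_0+\omega_k\delta$, so Lemma \ref{lem:test} gives the result.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:test}}
\label{app}

Since $\Phi$ is fixed, the observation is a function of $(Z_0,S_1,Z_1,\dots,S_n,Z_n)$. Given $Z_i=y$, the law of $S_{i+1}$ under $\lambda_\omega$ has the density
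$$t\longmapsto\Big(\frac{\lambda_\omega(\Phi(y,t))}{\lambda_0}\Big)^{\one_{\{t<t^\star(y)\}}}\exp\Big(-\int_0^t(\lambda_\omega-\lambda_0)(\Phi(y,s))\,\ud s\Big)$$
with respect to its law under the constant rate $\lambda_0$. The law of $Z_{i+1}$ given $(Z_i,S_{i+1})$ does not depend on $\omega$. As the $\varphi_k$ have disjoint supports, the likelihood ratio of the observation is $\exp(\sum_k\omega_k\mathcal{L}_k)$, where
$$\mathcal{L}_k=\sum_{i=1}^n\Delta_i\,l_k(X_{T_i-})-\int_0^{T_n}\varphi_k(X_s)\,\ud s,\qquad l_k=\log\Big(1+\frac{\varphi_k}{\lambda_0}\Big).$$

We draw $\omega$ uniformly in $\{0,1\}^p$. Given the observation, its coordinates are independent. Let $\overline{\mathcal{L}}=p^{-1}\sum_k|\mathcal{L}_k|$. By convexity of $x\mapsto\log(1+e^{-x})$, the largest posterior probability of a single point is
\begin{equation}\label{eq:post}
\prod_{k=1}^p\big(1+e^{-|\mathcal{L}_k|}\big)^{-1}\leq\big(1+e^{-\overline{\mathcal{L}}}\big)^{-p}.
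\end{equation}

We now bound the mean of $\overline{\mathcal{L}}$ for a fixed $\omega$. The spontaneous jumps have intensity $\lambda_\omega(X_s)$. By the isometry for counting process martingales \cite[Chapter II]{ABGK}, we may write
$$\mathcal{L}_k=\mathcal{M}_k+\int_0^{T_n}(l_k\lambda_\omega-\varphi_k)(X_s)\,\ud s,\qquad\esp\,\mathcal{M}_k^2=\esp\int_0^{T_n}(l_k^2\lambda_\omega)(X_s)\,\ud s.$$
Both integrands vanish outside the support of $\varphi_k$, and on this support $\lambda_\omega=\lambda_0+\omega_k\varphi_k$. For $0\leq x\leq1$, the quantities $|\log(1+x)-x|$ and $|(1+x)\log(1+x)-x|$ are at most $x^2/2$. Therefore
$$|l_k\lambda_\omega-\varphi_k|\leq\frac{\delta^2}{2\lambda_0},\qquad l_k^2\lambda_\omega\leq\frac{2\delta^2}{\lambda_0}.$$
Let $\Theta_k$ be the expected time spent in the support of $\varphi_k$ before $T_n$, and let $I_k=\delta^2\Theta_k/\lambda_0$. We obtain
$$\esp|\mathcal{L}_k|\leq\frac{I_k}{2}+\sqrt{2I_k}\leq I_k+1.$$
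Since $\sum_k\Theta_k\leq\Theta$, condition \eqref{eq:test} gives $\esp\,\overline{\mathcal{L}}\leq1+(\log p)/10$, for every $\omega$.

By Markov's inequality, $\overline{\mathcal{L}}$ exceeds $(\log p)/2$ with probability at most $1/5+2/\log p$. Together with \eqref{eq:post}, this shows that any estimator satisfies
$$2^{-p}\sum_\omega\prob_{\lambda_\omega}(\widehat\omega=\omega)\leq\frac15+\frac{2}{\log p}+\big(1+p^{-1/2}\big)^{-p}.$$
The right-hand side is less than $1/2$ for $p$ large enough. \qed

\end{document}
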